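\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\dist}{\mathsf d}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mt}{\widetilde{\mathfrak m}}
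\newcommand{\BCD}{\mathrm{BCD}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\CDe}{\mathrm{CD}^{e}}
\newcommand{\Pp}{\mathcal P_2}

\title{{\bfseries Wasserstein Barycenters and the Cheeger Energy:}\\[0.35em]
{\Large\normalfont A Short Proof of Riemannian Rigidity\par}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han and Liu proved that the barycenter curvature-dimension condition
$\BCD(K,N)$ is equivalent to $\RCD(K,N)$ for $K\in\R$ and $1<N<\infty$.
We give a short proof of their theorem. Jensen's inequality for three nearby
measures, combined with Kantorovich duality and the Hopf--Lax formula, leads
directly to the parallelogram identity for the Cheeger energy.

The argument needs no tangent spaces, non-branching, doubling, or Poincar\'e
inequality. As a result, it also extends the equivalence to $N=\infty$.
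\end{abstract}

\begingroup
\hypersetup{linkcolor=black}
\tableofcontents
\endgroup

\section{Introduction}

\paragraph{Background and motivation.}

In the theory of Lott--Villani and Sturm \cite{LV,SturmI,SturmII}, a lower
Ricci bound is a convexity property of entropy along Wasserstein geodesics.
Non-Euclidean normed spaces have this property. The Riemannian
curvature-dimension condition (RCD) excludes them by requiring in addition
that the Cheeger energy be quadratic \cite{AGSRCD,Gigli,EKS}.

Han, Liu, and Zhu \cite{HLZ} replaced geodesics by the Wasserstein barycenters
of Agueh--Carlier \cite{AC}. Their barycenter curvature-dimension condition
(BCD) asks for Jensen's inequality at a barycenter of each finite family of
measures, and they showed that RCD spaces satisfy it. Han and Liu then proved
the converse, first for finite-dimensional normed spaces \cite{HLNormed} and
then for metric measure spaces with $N<\infty$ \cite{HL}.

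The proof in \cite{HL} reduces the general case to a computation modeled on
normed spaces. It establishes essential non-branching by the method of
Rajala--Sturm \cite{RS}, obtains doubling and Poincar\'e inequalities, and
applies Cheeger's differentiability theorem \cite{Cheeger}. A stability
theorem carries the entropy inequality to tangent spaces. There the structure
theory of Cheeger--Kleiner--Schioppa \cite{CKS} supplies complete lines along
which mass can be moved explicitly. We show that all of these steps can be
avoided.

\subsection*{Setting and conventions}

As in \cite{HL}, $(X,\dist)$ is a complete separable geodesic space and $\mm$
is a locally finite Radon measure with full support. We fix $o\in X$ and
abbreviate $|x|:=\dist(x,o)$, $B_R:=\{|x|<R\}$, and $K_-:=\max\{-K,0\}$.
The Wasserstein space $(\Pp(X),W_2)$ is complete and geodesic.

The entropy of $\mu=\rho\mm$ is $\Ent_\mm(\mu):=\int\rho\log\rho\d\mm$. It is
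$+\infty$ if $\mu\not\ll\mm$ or if the positive part of $\rho\log\rho$ is not
integrable. The set $\D(\Ent_\mm)$ consists of the measures in $\Pp(X)$ whose
entropy is a real number, and $U_N:=\exp(-\Ent_\mm/N)$.

Let $\Lip_b(X)$ denote the bounded Lipschitz functions, and let
$\lip f(x):=\limsup_{y\to x}|f(y)-f(x)|/\dist(x,y)$, with value $0$ at
isolated points. The Cheeger energy of $f\in L^2(\mm)$ is
\begin{equation}\label{eq:cheeger}
 \Ch_\mm(f):=\inf\Big\{\liminf_{n\to\infty}\frac12\int(\lip f_n)^2\d\mm:
 \ f_n\text{ Lipschitz},\ f_n\to f\text{ in }L^2(\mm)\Big\}.
\end{equation}
It is lower semicontinuous on $L^2(\mm)$. The space is \emph{infinitesimally
Hilbertian} if $\Ch_\mm$ satisfies the parallelogram identity.

\paragraph{Curvature-dimension conditions.}

Put $\kappa:=K/N$. Let $s_\kappa$ solve $s''+\kappa s=0$ with $s(0)=0$ and
$s'(0)=1$, and let $c_\kappa:=s_\kappa'$. The condition $\CDe(K,N)$ of
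\cite{EKS} says that any $\mu_0,\mu_1\in\D(\Ent_\mm)$ are joined by a
$W_2$-geodesic along which
\begin{equation}\label{eq:cde}
 U_N(\mu_t)\ge\frac{s_\kappa((1-t)D)}{s_\kappa(D)}U_N(\mu_0)
 +\frac{s_\kappa(tD)}{s_\kappa(D)}U_N(\mu_1),
 \qquad D:=W_2(\mu_0,\mu_1).
\end{equation}
The two coefficients are read as $1-t$ and $t$ if $D=0$, and as $+\infty$ if
$\kappa D^2\ge\pi^2$.

A space is $\RCD(K,N)$ if it is infinitesimally Hilbertian and satisfies
$\CDe(K,N)$. Replacing $\CDe(K,N)$ by $\CD(K,N)$ gives the same class, by
\cite[Theorem~3.17]{EKS}, \cite[Corollary~13.7]{CM}, and
\cite[Corollary~1.2]{Li}. The same identification is made in \cite{HL}.
Likewise, $\RCD(K,\infty)$ means infinitesimal Hilbertianity together with
$\CD(K,\infty)$, that is, $K$-convexity of $\Ent_\mm$ along some geodesic
between any two measures in $\D(\Ent_\mm)$ \cite{AGSRCD,AGMR}.

\paragraph{Barycenter curvature-dimension condition.}

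Consider a finite convex combination $\Omega=\sum_i\lambda_i\delta_{\mu_i}$
with $\mu_i\in\D(\Ent_\mm)$. A \emph{barycenter} of $\Omega$ is a minimizer of
$\sum_i\lambda_iW_2^2(\cdot,\mu_i)$ on $\Pp(X)$, and $\Var(\Omega)$ is the
minimal value. The space satisfies $\BCD(K,N)$ if each such $\Omega$ has a
barycenter $\bar\mu$ for which the distances $r_i:=W_2(\bar\mu,\mu_i)$ satisfy
$\kappa r_i^2<\pi^2$ and
\begin{equation}\label{eq:bcdN}
 \sum_i\lambda_i\frac{r_i}{s_\kappa(r_i)}U_N(\mu_i)
 \le U_N(\bar\mu)\sum_i\lambda_i\frac{r_ic_\kappa(r_i)}{s_\kappa(r_i)}.
\end{equation}
Both quotients equal $1$ at $r_i=0$. The space satisfies $\BCD(K,\infty)$ if
each such $\Omega$ has a barycenter with
\begin{equation}\label{eq:bcd}
 \Ent_\mm(\bar\mu)\le\sum_i\lambda_i\Ent_\mm(\mu_i)-\frac K2\Var(\Omega).
\end{equation}

\subsection*{Main results}

Our aim is a new proof of the first main theorem of \cite{HL}.

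\begin{maintheorem}[Han--Liu]\label{thm:main}
Let $K\in\R$ and $1<N<\infty$. A metric measure space satisfies $\BCD(K,N)$ if
and only if it satisfies $\RCD(K,N)$.
\end{maintheorem}

The difficulty lies in proving infinitesimal Hilbertianity. We obtain it
without a dimension bound. In \cite{HL} it is derived from $\BCD(K,\infty)$
under additional doubling and Poincar\'e assumptions.

\begin{maintheorem}\label{thm:infinite}
Let $K\in\R$. Every $\BCD(K,\infty)$ space is infinitesimally Hilbertian.
Moreover, $\BCD(K,\infty)$ is equivalent to $\RCD(K,\infty)$.
\end{maintheorem}

Here is the idea. Take a probability measure $\nu=e^h\mm$ and three functions
with $g_1+g_2+g_3=0$. Move $\nu$ for a short time along the gradient of each
$g_i$. We do not try to locate the barycenter $\bar\mu$ of the three resulting
measures. We use only that its transport cost is at most that of $\nu$, and
that $\Ent_\mm(\bar\mu)\ge\int h\d\bar\mu$. To first order, \eqref{eq:bcd}
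then gives
\[
 \sum_{i=1}^3\int|\D g_i|^2\d\nu\le\sum_{i=1}^3\int\lip(g_i+h)^2\d\nu .
\]
An elementary argument turns this inequality into the parallelogram identity.
The tools are Kantorovich duality, the Hamilton--Jacobi inequality for the
Hopf--Lax formula, the minimax theorem, and the basic properties of relaxed
slopes. None of them involves curvature, and all are stated in
Section~\ref{sec:tools}.

Several ideas come from earlier work. Potentials with zero sum are the
standard dual variables for barycenters \cite{CE,AC}, and they are used to
test BCD in \cite{HLNormed,HL}. Lemma~\ref{lem:move} is a static counterpart
of Kuwada's lemma \cite{GKO,AGSCalculus} and of Gigli's plans representing
gradients \cite{Gigli}. Its proof combines minimax with the Hopf--Lax formula,
as Savar\'e does in \cite{Savare}. The final algebraic step is a variant of a
known characterization of inner product spaces, by the property that the mean
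of three points minimizes the sum of squared distances to them; see
\cite{Chelidze}. The preliminary facts in Section~\ref{sec:two} and the
implication from RCD to BCD are known, and we include their proofs.

We do not treat the results of \cite{HL} on entropy inequalities with an
additive error, since a fixed error would dominate our first-order expansion.

\subsection*{Organization}

Section~\ref{sec:two} derives volume growth and displacement convexity from
BCD. Section~\ref{sec:hilbert} contains the new argument.
Section~\ref{sec:rigidity} completes the proofs of both theorems.

\section{First consequences of BCD}\label{sec:two}

\subsection{Passage to infinite dimension}

Any finite curvature constant will suffice, so we use a crude form of
\cite[Proposition~2.7]{HL}.

\begin{lemma}\label{lem:infinite}
$\BCD(K,N)$ implies $\BCD(-3K_-,\infty)$.
\end{lemma}

\begin{proof}
Let $\bar\mu$ satisfy \eqref{eq:bcdN}, and put $q_i:=K_-r_i^2/N$. Then
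\[
 \frac{r_i}{s_\kappa(r_i)}\ge e^{-q_i/2},\qquad
 \frac{r_ic_\kappa(r_i)}{s_\kappa(r_i)}\le1+q_i .
\]
For $K\ge0$ this is clear. For $K<0$ it follows from $\sinh x\le xe^{x^2/2}$
and $x\cosh x\le(1+x^2)\sinh x$, which hold coefficientwise in the Taylor
series. By convexity of the exponential, \eqref{eq:bcdN} gives
\[
 \exp\Big(-\sum_i\lambda_i\Big(\frac{\Ent_\mm(\mu_i)}N+\frac{q_i}2\Big)\Big)
 \le U_N(\bar\mu)\exp\Big(\sum_i\lambda_iq_i\Big).
\]
Take logarithms and use $N\sum_i\lambda_iq_i=K_-\Var(\Omega)$.
\end{proof}

\subsection{Volume growth and entropy}

The barycenters of $(1-t)\delta_{\mu_0}+t\delta_{\mu_1}$ are the time-$t$
points of $W_2$-geodesics from $\mu_0$ to $\mu_1$, and the variance is
$t(1-t)W_2^2(\mu_0,\mu_1)$. Such a barycenter is the law of $\gamma_t$ for a
random geodesic $\gamma$ whose endpoints have laws $\mu_0$ and $\mu_1$
\cite[Theorem~3.10]{AG}. The next argument is due to Sturm
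\cite[Theorem~4.24]{SturmI}; see also \cite[Lemma~2.1]{HL}.

\begin{lemma}[Volume growth]\label{lem:growth}
Under $\BCD(K,\infty)$, there is $C>0$ such that $\mm(B_R)\le e^{C(1+R^2)}$
for all $R>0$.
\end{lemma}

\begin{proof}
Fix $r>0$ with $\mm(B_{2r})<\infty$. Let $R\ge r$, and let $A\subset B_R$ be a
Borel set with $0<\mm(A)<\infty$. Apply \eqref{eq:bcd} to the normalized
restrictions of $\mm$ to $B_r$ and $A$, with weights $1-t$ and $t:=r/(2R)$.
The barycenter is concentrated on $B_{2r}$, so its entropy is at least
$-\log\mm(B_{2r})$. Therefore
\[
 -\log\mm(B_{2r})\le-(1-t)\log\mm(B_r)-t\log\mm(A)+2K_-tR^2 .
\]
Dividing by $t$ gives $\log\mm(A)\le C(1+R^2)$, with $C$ independent of $A$
and $R$. Since $\mm$ is $\sigma$-finite, such sets $A$ exhaust $B_R$.
\end{proof}

Suppose that $h$ is continuous, $|h(x)|\le C(1+|x|^2)$, and $\nu=e^h\mm$ is a
probability measure. Then
\begin{equation}\label{eq:gibbs}
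 \Ent_\mm(\mu)=\Ent_\nu(\mu)+\int h\d\mu\ \ge\ \int h\d\mu
 \qquad\text{for all }\mu\in\Pp(X).
\end{equation}
Here $\Ent_\nu$ is narrowly lower semicontinuous and $\int h\d\mu$ is
$W_2$-continuous. Under the volume bound of Lemma~\ref{lem:growth}, we can take
$h=-a|x|^2+\text{const}$ with $a$ large. Thus $\Ent_\mm$ is lower
semicontinuous on $\Pp(X)$ and never equals $-\infty$ there.

\subsection{From midpoints to geodesics}

\begin{proposition}\label{prop:cd}
$\BCD(K,N)$ implies $\CDe(K,N)$, and $\BCD(K,\infty)$ implies $\CD(K,\infty)$.
\end{proposition}

\begin{proof}
We use the usual bisection argument. Assume $\BCD(K,N)$. By the preceding
results, $U_N$ is finite and upper semicontinuous. Let
$\mu_0,\mu_1\in\D(\Ent_\mm)$ be at distance $D>0$. With equal weights,
\eqref{eq:bcdN} provides a midpoint $\mu_{1/2}$ such that $\kappa(D/2)^2<\pi^2$
and
\begin{equation}\label{eq:midpoint}
 U_N(\mu_0)+U_N(\mu_1)\le2c_\kappa(D/2)\,U_N(\mu_{1/2}).
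\end{equation}
The left-hand side is positive. Hence $\mu_{1/2}\in\D(\Ent_\mm)$ and
$c_\kappa(D/2)>0$, so $\kappa D^2<\pi^2$.

Repeating this choice defines $\mu_t$ for all dyadic $t$, with
$W_2(\mu_s,\mu_t)=|s-t|D$. By completeness, this extends to a geodesic. The
right-hand side $F(t)$ of \eqref{eq:cde} solves $F''=-\kappa D^2F$, so
\[
 F(t-\tau)+F(t+\tau)=2c_\kappa(\tau D)F(t).
\]
Comparing with \eqref{eq:midpoint}, we obtain $U_N(\mu_t)\ge F(t)$ for dyadic
$t$ by induction. Upper semicontinuity extends this to all $t$.

Under $\BCD(K,\infty)$, the same induction compares $\Ent_\mm(\mu_t)$ with
$(1-t)\Ent_\mm(\mu_0)+t\Ent_\mm(\mu_1)-\frac K2t(1-t)D^2$.
\end{proof}

\section{Infinitesimal Hilbertianity}\label{sec:hilbert}

In this section, $X$ satisfies $\BCD(K,\infty)$. Fix $R>1$ and set
\[
 V(x):=a\max\{|x|-R,0\}^2,\qquad \mt:=e^{-V}\mm .
\]
By Lemma~\ref{lem:growth}, we can choose $a>0$ so that
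$\int(1+|x|^2)\d\mt<\infty$. Note that $\mt=\mm$ on $B_R$ and that
$\lip V(x)\le2a|x|$.

\subsection{The Hopf--Lax formula and relaxed slopes}\label{sec:tools}

For $u:X\to\R$ and $t>0$, let
$Q_tu(x):=\inf_y\{u(y)+\dist^2(x,y)/(2t)\}$. Then $Q_tu\le u$, and $Q_tu$ is
nonincreasing in $t$ and concave in $u$. The operator $Q_t$ preserves
$\Lip_b(X)$. Kantorovich duality \cite[Theorem~5.10]{Villani} reads
\begin{equation}\label{eq:duality}
 \frac{W_2^2(\mu,\nu)}{2t}
 =\sup_{\varphi\in\Lip_b(X)}\Big\{\int Q_t\varphi\d\nu-\int\varphi\d\mu\Big\}.
\end{equation}
The Hamilton--Jacobi inequality \cite[Theorem~3.5]{AGSCalculus}, integrated in
time, is the pointwise bound
\begin{equation}\label{eq:HJ}
 \varphi-Q_t\varphi\ge\frac12\int_0^t(\lip Q_s\varphi)^2\d s
 \qquad\text{for }\varphi\in\Lip_b(X).
\end{equation}

We use the minimax theorem in the following form \cite{Fan}. Let $\mathcal C$
be compact and convex, and let $\mathcal L$ be convex. If
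$\Phi:\mathcal C\times\mathcal L\to\R$ is continuous and concave in the first
variable and convex in the second, then
$\max_{\mathcal C}\inf_{\mathcal L}\Phi=\inf_{\mathcal L}\max_{\mathcal C}\Phi$.

For $f\in\Lip_b(X)$, let $|\D f|$ be the minimal relaxed slope in
$(X,\dist,\mt)$, so that $2\Ch_{\mt}(f)=\int|\D f|^2\d\mt$. It has the
following properties \cite[Section~4.1]{AGSCalculus}.
\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=3em]
\item\label{S1} Almost everywhere, $|\D f|\le\lip f$ and
$|\D(cf)|=|c|\,|\D f|$ for $c\in\R$. Moreover, $|\D f|=0$ almost everywhere on
$\{f=0\}$, and truncating $f$ does not increase $|\D f|$.
\item\label{S2} There are uniformly bounded Lipschitz functions $f_n$ with
$f_n\to f$ almost everywhere and $\lip f_n\to|\D f|$ in $L^2(\mt)$.
\item\label{S3} If $f_n\to f$ in $L^2(\mt)$ and $|\D f_n|\rightharpoonup G$
weakly in $L^2(\mt)$, then $|\D f|\le G$.
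\end{enumerate}
We need one consequence. Suppose that $f_n,f\in\Lip_b(X)$ and $f_n\to f$ in
$L^1(\mt)$, and that $\theta_n\to\theta$ almost everywhere with
$C^{-1}\le\theta_n\le C$. Then
\begin{equation}\label{eq:lsc}
 \int|\D f|^2\theta\d\mt\le\liminf_{n\to\infty}\int|\D f_n|^2\theta_n\d\mt .
\end{equation}
Indeed, truncating at $\pm\sup|f|$ gives convergence in $L^2(\mt)$. If the
lower limit is finite, it is attained along a subsequence with
$|\D f_n|\rightharpoonup G$. Then
$\sqrt{\theta_n}\,|\D f_n|\rightharpoonup\sqrt\theta\,G$, and \ref{S3} applies.

\subsection{Moving mass along a gradient}

The next lemma replaces the explicit transports along lines in \cite{HL}. It
makes no use of barycenters. The exponent $2/3$ could be any number in
$(1/2,1)$.

\begin{lemma}[Transport along a gradient]\label{lem:move}
Let $g,k\in\Lip_b(X)$, and let $\nu$ be the probability measure proportional to
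$e^k\mt$. For $0<t<1$, there are probability measures $\mu_t=\rho_t\nu$ with
$|\rho_t-1|\le t^{2/3}$ such that, as $t\downarrow0$, we have
$W_2^2(\mu_t,\nu)=o(t)$ and
\begin{equation}\label{eq:move}
 \int g\d\mu_t-\int g\d\nu-\frac{W_2^2(\mu_t,\nu)}{2t}
 \ge\frac t2\int|\D g|^2\d\nu+o(t).
\end{equation}
\end{lemma}

\begin{proof}
The set $\mathcal C_t:=\{\rho:|\rho-1|\le t^{2/3},\ \int\rho\d\nu=1\}$ is
convex and weakly compact in $L^2(\nu)$. For $\rho\in\mathcal C_t$ and
$\varphi\in\Lip_b(X)$, put
\[
 \Phi_t(\rho,\varphi):=\int(g+\varphi)(\rho-1)\d\nu
 +\int(\varphi-Q_t\varphi)\d\nu .
\]
This is affine and weakly continuous in $\rho$, and convex in $\varphi$. By
\eqref{eq:duality},
\[
 \inf_\varphi\Phi_t(\rho,\varphi)
 =\int g(\rho-1)\d\nu-\frac{W_2^2(\rho\nu,\nu)}{2t}.
\]
Let $\rho_t$ maximize this expression over $\mathcal C_t$, and let $A_t$ be the
maximum. Thus $A_t$ is the left-hand side of \eqref{eq:move}. The competitor
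$\rho=1$ shows that $A_t\ge0$, whence
$W_2^2(\mu_t,\nu)\le2t^{5/3}\sup|g|=o(t)$.

Let $b>\liminf_{t\downarrow0}A_t/t$. We must show that
$\frac12\int|\D g|^2\d\nu\le b$. By the minimax theorem, there are
$t_n\downarrow0$ and $\varphi_n\in\Lip_b(X)$ such that
$\Phi_{t_n}(\rho,\varphi_n)\le bt_n$ for every $\rho\in\mathcal C_{t_n}$.
Adding a constant to $\varphi_n$ does not affect this, so we may assume that
$\int(g+\varphi_n)\d\nu=0$. Choose
$\rho=1+\frac12t_n^{2/3}(\sigma-\int\sigma\d\nu)$, where $\sigma$ is the sign
of $g+\varphi_n$. This gives
\begin{equation}\label{eq:two-terms}
 \frac12t_n^{2/3}\int|g+\varphi_n|\d\nu
 +\int(\varphi_n-Q_{t_n}\varphi_n)\d\nu\le bt_n ,
\end{equation}
and both terms on the left are nonnegative.

By \eqref{eq:HJ}, there is $s_n\in(0,t_n)$ for which
$f_n:=Q_{s_n}\varphi_n$ satisfies $\frac12\int(\lip f_n)^2\d\nu\le b$. Since
$Q_{t_n}\varphi_n\le f_n\le\varphi_n$, inequality \eqref{eq:two-terms} also
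yields
\[
 \int|g+f_n|\d\nu\le2bt_n^{1/3}+bt_n\longrightarrow0 .
\]
Now \ref{S1} and \eqref{eq:lsc} give $\frac12\int|\D g|^2\d\nu\le b$.
\end{proof}

\subsection{A three-point inequality}

\begin{proposition}[Three-point inequality]\label{prop:three}
If $k,g_1,g_2,g_3\in\Lip_b(X)$ and $g_1+g_2+g_3=0$, then
\begin{equation}\label{eq:three}
 \sum_i\int|\D g_i|^2e^k\d\mt\le\sum_i\int\lip(g_i+k-V)^2e^k\d\mt .
\end{equation}
\end{proposition}

\begin{proof}
Let $h:=k-V-\log\int e^k\d\mt$, so that $\nu:=e^h\mm$ belongs to $\Pp(X)$. Put
$u_i:=g_i+h$, and note that $\sum_iu_i=3h$. For small $t>0$, let
$\mu_i=\rho_i\nu$ be the measure that Lemma~\ref{lem:move} associates with
$g_i$ at time $t$.

\textbf{Step 1. The entropy inequality.}
Since $\log\rho_i\le\rho_i-1$, we have
\[
 0\le\Ent_\nu(\mu_i)\le\int\rho_i(\rho_i-1)\d\nu
 =\int(\rho_i-1)^2\d\nu\le t^{4/3}.
\]
By \eqref{eq:gibbs}, $\mu_i\in\D(\Ent_\mm)$ and
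$\Ent_\mm(\mu_i)=\int h\d\mu_i+o(t)$. Let $\bar\mu$ be a barycenter of
$\frac13\sum_i\delta_{\mu_i}$ satisfying \eqref{eq:bcd}. Minimality gives
\begin{equation}\label{eq:minimal}
 \sum_iW_2^2(\bar\mu,\mu_i)\le\sum_iW_2^2(\nu,\mu_i).
\end{equation}
In particular, the variance is $o(t)$. Hence \eqref{eq:gibbs} and
\eqref{eq:bcd} imply
\begin{equation}\label{eq:linear}
 3\int h\d\bar\mu\le3\Ent_\mm(\bar\mu)\le\sum_i\int h\d\mu_i+o(t).
\end{equation}

\textbf{Step 2. A short-time estimate for $Q_tu_i$.}
Write $d=\dist(x,y)$. The definition of $V$ gives
$u_i(x)-u_i(y)\le L(x)d+ad^2$, where $L(x):=C+2a|x|$ and $C$ is a Lipschitz
constant for $g_i+k$. For $t\le1/(4a)$, it follows that
\[
 u_i(x)-u_i(y)-\frac{d^2}{2t}\le L(x)d-\frac{d^2}{4t}.
\]
The right-hand side is at most $tL(x)^2$, and it is negative when $d>4tL(x)$.
Taking the supremum over $y$, we obtain
\[
 0\le\frac{u_i-Q_tu_i}t\le L^2,\qquad
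 \limsup_{t\downarrow0}\frac{u_i-Q_tu_i}t\le\frac12(\lip u_i)^2 .
\]
Since $L^2$ is $\nu$-integrable and $\mu_i\le(1+t^{2/3})\nu$, Fatou's lemma
gives
\begin{equation}\label{eq:short}
 \int(u_i-Q_tu_i)\d\mu_i\le\frac t2\int(\lip u_i)^2\d\nu+o(t).
\end{equation}

\textbf{Step 3. Eliminating the barycenter.}
Integrate $Q_tu_i(x)\le u_i(y)+\dist^2(x,y)/(2t)$ against an optimal coupling
of $\mu_i$ and $\bar\mu$, and sum over $i$. All the functions have at most
quadratic growth. By \eqref{eq:minimal} and \eqref{eq:linear},
\begin{align*}
 \sum_i\int Q_tu_i\d\mu_i
 &\le3\int h\d\bar\mu+\sum_i\frac{W_2^2(\bar\mu,\mu_i)}{2t}\\
 &\le\sum_i\int h\d\mu_i+\sum_i\frac{W_2^2(\nu,\mu_i)}{2t}+o(t).
\end{align*}
Substituting $h=u_i-g_i$ in the $i$-th integral yields
\[
 \sum_i\Big(\int g_i\d\mu_i-\frac{W_2^2(\nu,\mu_i)}{2t}\Big)
 \le\sum_i\int(u_i-Q_tu_i)\d\mu_i+o(t).
\]
Since $\sum_ig_i=0$, inequality \eqref{eq:move} bounds the left-hand side from
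below by $\frac t2\sum_i\int|\D g_i|^2\d\nu+o(t)$. Apply \eqref{eq:short} on
the right, divide by $t$, and let $t\downarrow0$.
\end{proof}

We next replace $\lip$ by the relaxed slope. Let $\mathcal S$ be the space of
Lipschitz functions vanishing outside $B_{R-1}$.

\begin{corollary}\label{cor:three}
Fix $k\in\mathcal S$, and set $E(f):=\int|\D f|^2e^k\d\mt$ and
$M:=3\int(\lip V)^2e^k\d\mt<\infty$. If $g_1,g_2,g_3\in\mathcal S$ have sum
zero, then
\begin{equation}\label{eq:mean}
 \sum_iE(g_i)\le\sum_iE(g_i+rk)+Mr^2\qquad\text{for every }r\in\R .
\end{equation}
\end{corollary}

\begin{proof}
Replacing $g_i$ by $g_i/r$ and using homogeneity, we may assume that $r=1$.
Let $w_i:=g_i+k$, and let $w_i^n$ approximate $w_i$ as in \ref{S2}. Put
$k_n:=\frac13\sum_iw_i^n$ and $g_i^n:=w_i^n-k_n$. Then $\sum_ig_i^n=0$, while
$k_n\to k$ and $g_i^n\to g_i$ boundedly almost everywhere.
Proposition~\ref{prop:three} gives
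\[
 \sum_i\int|\D g_i^n|^2e^{k_n}\d\mt
 \le\sum_i\int(\lip w_i^n+\lip V)^2e^{k_n}\d\mt .
\]
By \eqref{eq:lsc} on the left and \ref{S2} on the right,
\[
 \sum_iE(g_i)\le\sum_i\int(|\D w_i|+\lip V)^2e^k\d\mt .
\]
The cross terms vanish, because $\lip V=0$ on $B_R$ and $|\D w_i|=0$ almost
everywhere outside $B_R$.
\end{proof}

\subsection{The parallelogram identity}

\begin{theorem}[Infinitesimal Hilbertianity]\label{thm:hilbert}
Under $\BCD(K,\infty)$, all $f,g\in L^2(\mm)$ satisfy
\begin{equation}\label{eq:parallelogram}
 \Ch_\mm(f+g)+\Ch_\mm(f-g)=2\Ch_\mm(f)+2\Ch_\mm(g).
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1. The identity on $\mathcal S$.}
Let $g,k\in\mathcal S$, let $E$ and $M$ be as in Corollary~\ref{cor:three}, and
define
\[
 \psi(s):=E(g+sk)+E(-g+sk)-2s^2E(k).
\]
Apply \eqref{eq:mean} to the three functions $g+sk$, $-g+sk$, and $-2sk$. This
gives
\[
 \psi(s)+6s^2E(k)
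 \le\psi(s+r)+\big(2(s+r)^2+(r-2s)^2\big)E(k)+Mr^2 ,
\]
which simplifies to
\[
 \psi(s)-\psi(s+r)\le\big(3E(k)+M\big)r^2\qquad\text{for all }s,r\in\R .
\]
Exchanging the points $s$ and $s+r$ gives the same bound for the absolute
value. Thus $\psi'=0$, and $\psi(1)=\psi(0)$. In other words,
\[
 \int\Big(|\D(g+k)|^2+|\D(g-k)|^2-2|\D g|^2-2|\D k|^2\Big)e^k\d\mt=0 .
\]
Replace $(g,k)$ by $(\varepsilon g,\varepsilon k)$, divide by $\varepsilon^2$,
and let $\varepsilon\downarrow0$. The weight $e^{\varepsilon k}$ tends
uniformly to $1$, so $\Ch_{\mt}$ satisfies the parallelogram identity on
$\mathcal S$.

\textbf{Step 2. Removing the localization.}
For Lipschitz functions $f_n$ and $\chi$ with $0\le\chi\le1$, we have
\begin{equation}\label{eq:cutoff}
 \lip(\chi f_n)\le\chi\lip f_n+|f_n|\lip\chi .
\end{equation}
Take $\chi=1$ on $B_{R-1}$ and $\chi=0$ outside $B_{R-1/2}$. If
$f_n\to f\in\mathcal S$ in $L^2(\mm)$ or in $L^2(\mt)$, then $\chi f_n\to f$
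and $|f_n|\lip\chi\to0$ in both spaces. Since $\mt=\mm$ on $B_R$, it follows
from \eqref{eq:cheeger} that $\Ch_{\mt}=\Ch_\mm$ on $\mathcal S$. As $R$ was
arbitrary, \eqref{eq:parallelogram} holds for all Lipschitz functions with
bounded support.

Using \eqref{eq:cutoff} with $1$-Lipschitz cutoffs equal to $1$ on larger and
larger balls, we see that the functions $f_n$ in \eqref{eq:cheeger} may be taken
with bounded support. Approximation and lower semicontinuity then give the
inequality ``$\le$'' in \eqref{eq:parallelogram} for all $f,g\in L^2(\mm)$.
Applying it to the pair $(f+g,f-g)$ gives the opposite inequality.
\end{proof}

\section{Riemannian rigidity}\label{sec:rigidity}

For the remaining implication, we recall the gradient-flow argument of
Han--Liu--Zhu \cite[Theorem~1.5]{HLZ}. It rests on two standard facts about
$\RCD(K,N)$ spaces with $1<N<\infty$.

First, such a space is proper, and its diameter is at most
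$\pi\sqrt{(N-1)/K}$ when $K>0$ \cite[Section~2]{SturmII}. Second, by
\cite[Theorem~3.17]{EKS}, we have $\int e^{-a|x|^2}\d\mm<\infty$ for some
$a>0$, and the entropy has an $\mathrm{EVI}_{K,N}$ gradient flow from every
$\eta_0\in\Pp(X)$. This is a locally absolutely continuous curve
$(\eta_t)_{t>0}$ in $\D(\Ent_\mm)$, converging to $\eta_0$ as $t\downarrow0$,
such that for each $\mu\in\Pp(X)$ the function $r(t):=W_2(\eta_t,\mu)$
satisfies
\begin{equation}\label{eq:evi}
 \frac{\mathrm d}{\mathrm dt}\,s_\kappa\Big(\frac r2\Big)^2
 +Ks_\kappa\Big(\frac r2\Big)^2
 \le\frac N2\Big(1-\frac{U_N(\mu)}{U_N(\eta_t)}\Big)
 \qquad\text{for almost every }t>0 .
\end{equation}

\begin{proposition}[Han--Liu--Zhu]\label{prop:converse}
$\RCD(K,N)$ implies $\BCD(K,N)$.
\end{proposition}

\begin{proof}
Let $\Omega=\sum_i\lambda_i\delta_{\mu_i}$. A minimizing sequence for the
barycenter problem has bounded second moments, so it is tight by properness.
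Since $W_2$ is narrowly lower semicontinuous, a barycenter $\bar\mu$ exists.

Let $(\eta_t)$ be the gradient flow from $\bar\mu$, and put
$r_i(t):=W_2(\eta_t,\mu_i)$. The diameter bound ensures that
$\kappa r_i^2<\pi^2$. By the identities
$2s_\kappa(r/2)c_\kappa(r/2)=s_\kappa(r)$ and
$2\kappa s_\kappa(r/2)^2=1-c_\kappa(r)$, inequality \eqref{eq:evi} becomes
\[
 s_\kappa(r_i)\,r_i'\le N\Big(c_\kappa(r_i)-\frac{U_N(\mu_i)}{U_N(\eta_t)}\Big).
\]
Multiply by $\lambda_ir_i/s_\kappa(r_i)$ and sum. For
$G:=\frac12\sum_i\lambda_ir_i^2$, we obtain
\[
 \frac{U_N(\eta_t)}N\,G'(t)
 +\sum_i\lambda_i\frac{r_i}{s_\kappa(r_i)}U_N(\mu_i)
 \le U_N(\eta_t)\sum_i\lambda_i\frac{r_ic_\kappa(r_i)}{s_\kappa(r_i)}
 \qquad\text{for almost every }t .
\]
Since $G(t)\ge G(0)$, there are times $t_n\downarrow0$ at which this inequality
holds and $G'(t_n)\ge0$. At these times the first term may be dropped, and the
sum on the right is nonnegative. By \eqref{eq:gibbs}, $U_N$ is finite and upper
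semicontinuous. Letting $n\to\infty$ proves \eqref{eq:bcdN}.
\end{proof}

This proof does not require the $\mu_i$ to have finite entropy. Hence
Theorem~\ref{thm:main} also holds if the definition of BCD allows arbitrary
marginals in $\Pp(X)$, as it does in \cite{HLZ}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $\BCD(K,N)$. Lemma~\ref{lem:infinite} and Theorem~\ref{thm:hilbert} give
infinitesimal Hilbertianity, and Proposition~\ref{prop:cd} gives $\CDe(K,N)$.
Thus the space is $\RCD(K,N)$. The converse is
Proposition~\ref{prop:converse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
By Theorem~\ref{thm:hilbert} and Proposition~\ref{prop:cd}, a $\BCD(K,\infty)$
space is infinitesimally Hilbertian and satisfies $\CD(K,\infty)$. Conversely,
\cite[Theorems~1.3 and~1.4]{HLZ} show that on an $\RCD(K,\infty)$ space every
finite family in $\D(\Ent_\mm)$ has a barycenter, and that this barycenter
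satisfies \eqref{eq:bcd}.
\end{proof}

\end{document}
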